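\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{\vspace{-2em}Small Components in the Site-Percolated Hypercube: A Proof by Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Diskin and Krivelevich proved that in supercritical site percolation on the hypercube $Q^d$, typically every component other than the giant has $O(d)$ vertices. We give a one-page proof, based on a counting identity and a single application of Markov's inequality. It also improves the constant.
\end{abstract}

\section{Introduction}
Let $Q^d$ be the $d$-dimensional hypercube: its vertices are the $n=2^d$ binary strings of length $d$, and its edges are the pairs of strings at Hamming distance one.

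Bond percolation on $Q^d$ keeps each edge independently with probability $p$. Answering a question of Erd\H{o}s and Spencer \cite{ES}, Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} showed that for $p=\frac{1+\epsilon}{d}$ there is \textbf{whp} a component of order linear in $n$. Bollob\'as, Kohayakawa, and \L uczak \cite{BKL2} showed that \textbf{whp} the remaining components have order $O(d)$; see \cite{K} for a short account. In this model a first moment calculation rules out components of intermediate order $k$, since almost $kd$ edges leave any $k$-set when $k$ is polynomial in $d$.

Site percolation keeps each vertex independently with probability $p$, and one studies the graph $Q^d[R]$ induced by the set $R$ of kept vertices. Here that calculation fails, since a connected $k$-set may have far fewer than $kd$ neighbours. The first bound on the small components was accordingly weaker.

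\begin{thm}[Bollob\'as, Kohayakawa, and \L uczak {\cite[Theorems 8, 9]{BKL}}]\label{BKL}
Fix a sufficiently small $\epsilon>0$, and let $p=\frac{1+\epsilon}{d}$. \textbf{Whp}, one component of $Q^d[R]$, the giant, has $\left(2\epsilon-O(\epsilon^2)\right)\frac{n}{d}$ vertices, and no other component has more than $d^{10}$ vertices.
\end{thm}

Conjecture 11 of \cite{BKL} asserts that $d^{10}$ can be lowered to $O_\epsilon(d)$. Diskin and Krivelevich \cite{DK} confirmed it with the bound $O(d/\epsilon^5)$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
Fix a sufficiently small $\epsilon>0$, and let $R$ contain each vertex of $Q^d$ independently with probability $p=\frac{1+\epsilon}{d}$. \textbf{Whp}, every component of $Q^d[R]$ other than the giant has at most $\frac{d}{\epsilon-\ln(1+\epsilon)}$ vertices.
\end{theorem}

This bound equals $(2+O(\epsilon))d/\epsilon^2$, and is the same as the one given for bond percolation in \cite{K}.

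The proof in \cite{DK} applies Theorem \ref{BKL} in many disjoint subcubes, excludes several configurations by counting trees and paths of length two, and ends with a two-round exposure. The closest work to ours is the recent paper of Diskin, Krivelevich, and Markbreit \cite{DKM}, who obtained the bound $100\ln n/\epsilon^2$ for a wide class of regular graphs. Their Lemma 2.4, combined with Harper's inequality and Theorem \ref{BKL}, is the shortest earlier proof of the conjecture that we know. It explores a component vertex by vertex, and labels the queried vertices good or bad according to their number of new neighbours. It then treats three ranges for the duration of the search, with a Chernoff bound for each and a union bound over the middle range.

We use the same kind of exploration, and we share with \cite{DKM} the idea of applying edge isoperimetry to a component \emph{together with its neighbourhood}. The new point is that the duration of the search need not be controlled at all. The duration and the number of repeated encounters with vertices add up to a quantity fixed by the order of the component. If both receive the same weight in the standard exponential moment method, the duration cancels. No labels, ranges, or auxiliary parameters are then needed.

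In Section \ref{medium} we bound the probability that a component has a given order, and in Section \ref{proof} we deduce Theorem \ref{main}. Like \cite{DK}, this deduction quotes Theorem \ref{BKL}. Section \ref{unique} is optional, and shows how the quotation can be avoided.

Throughout, $\epsilon>0$ is a constant, $d$ is large, $p=\frac{1+\epsilon}{d}$, and $\gamma=\epsilon-\ln(1+\epsilon)>0$. An event holds \textbf{whp} if its probability tends to $1$ as $d\to\infty$. For a set of vertices $S$, we write $e(S)$ for the number of edges of $Q^d$ inside $S$, and $C(S)$ for the union of the vertex sets of the components of $Q^d[R]$ that meet $S$.

\section{Medium components are unlikely}\label{medium}
Apart from regularity, the only property of the hypercube needed here is Harper's edge-isoperimetric inequality \cite{H}. We recall its usual proof.

\begin{claim}\label{harper}
Every non-empty $A\subseteq V(Q^d)$ satisfies $2e(A)\le |A|\log_2|A|$.
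\end{claim}
\begin{proof}
Use induction on $|A|$, the case $|A|=1$ being clear. A coordinate that is not constant on $A$ splits it into parts of sizes $1\le a\le b$, joined by at most $a$ edges. Hence
\[
2e(A)\le a\log_2a+b\log_2b+2a\le(a+b)\log_2(a+b),
\]
since both $a\log_2(1+b/a)$ and $b\log_2(1+a/b)$ are at least $a$.
\end{proof}

The following lemma is the heart of the proof. Section \ref{proof} uses it only when $S$ is a single vertex.

\begin{lemma}\label{key}
Let $S\subseteq V(Q^d)$ be non-empty, let $k\ge0$ be an integer, and put $m=|S|+kd$. Then
\[
P\big[|C(S)|=k\big]\le(1+\epsilon)^k\exp\left(-\frac{\epsilon m}{d}+\frac{e^{\epsilon}m\log_2m}{d^2}\right).
\]
\end{lemma}
\begin{proof}
We grow a list of distinct vertices, starting with those of $S$. Nothing is ever removed from it. At step $t$, let $v_t$ be the $t$-th vertex on the list, and let $b_t$ be the number of its neighbours that are already listed. Reveal the indicator $X_t$ of the event $v_t\in R$. If $X_t=1$, append the other $d-b_t$ neighbours of $v_t$, in lexicographic order. Stop when every listed vertex has been queried, say after $T$ steps.

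The final list $A$ satisfies $A\cap R=C(S)$ and $|A|=T=|S|+\sum_{t\le T}X_t(d-b_t)$. Thus, if $|C(S)|=k$, then $T\le m$ and
\begin{equation}\label{count}
\sum_{t\le T}X_t=k,\qquad \sum_{t\le T}(1+X_tb_t)=m,\qquad \sum_{t\le T}b_t\le 2e(A)\le m\log_2m,
\end{equation}
the last inequality being Claim \ref{harper}.

Condition on the first $t-1$ steps, and suppose that the process has not stopped. Then $b_t$ is determined, while $X_t=1$ with probability $p$. By convexity, $e^{\epsilon x}\le1+e^\epsilon x$ for $0\le x\le 1$, so
\[
E\left[\left(\frac{e^{\epsilon b_t/d}}{1+\epsilon}\right)^{X_t}\,\middle|\,X_1,\dots,X_{t-1}\right]
=1-\frac{1+\epsilon}{d}+\frac{e^{\epsilon b_t/d}}{d}
\le1-\frac{\epsilon}{d}+\frac{e^\epsilon b_t}{d^2}
\le\exp\left(-\frac{\epsilon}{d}+\frac{e^\epsilon b_t}{d^2}\right).
\]
In other words, each factor of
\[
Z=\prod_{t\le T}(1+\epsilon)^{-X_t}\exp\left(\frac{\epsilon(1+X_tb_t)}{d}-\frac{e^\epsilon b_t}{d^2}\right)
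\]
has conditional expectation at most $1$ given the earlier steps. Padding the product with factors $1$ for $T<t\le n$, we obtain $E[Z]\le1$. On the other hand, if $|C(S)|=k$, then \eqref{count} gives
\[
Z\ge(1+\epsilon)^{-k}\exp\left(\frac{\epsilon m}{d}-\frac{e^{\epsilon}m\log_2m}{d^2}\right).
\]
Markov's inequality now yields the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
If $|S|$ and $k$ are at most a fixed power of $d$, then $\log_2m=o(d)$. Since $m/d=k+|S|/d$, Lemma \ref{key} gives, uniformly in this range,
\begin{equation}\label{tail}
P\big[|C(S)|=k\big]\le\exp\left(-(\gamma-o(1))k-(\epsilon-o(1))\frac{|S|}{d}\right).
\end{equation}
Sum this over the $2^d$ singletons $S$ and the integers $k$ with $d/\gamma<k\le d^{10}$. The probability that some component of $Q^d[R]$ has its order in this range is at most
\[
2^d\cdot d^{10}\cdot e^{-(1-o(1))d}=o(1).
\]
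By Theorem \ref{BKL}, \textbf{whp} only the giant has more than $d^{10}$ vertices. Hence \textbf{whp} every other component has at most $d/\gamma$ vertices. \qed

\section{Doing without Theorem \ref{BKL}}\label{unique}
The sum in Section \ref{proof} tends to zero for every constant $\epsilon>0$, and with any fixed exponent in place of $10$. The next lemma can therefore replace Theorem \ref{BKL}. This gives a proof from first principles that, for \emph{every} constant $\epsilon>0$, \textbf{whp} all components but the largest have at most $d/\gamma$ vertices. The method is the sprinkling argument of \cite{AKS}, and the merging step follows \cite{K}. Call a component \emph{big} if it has at least $d^{41}$ vertices.

\begin{lemma}
\textbf{Whp}, $Q^d[R]$ has at most one big component.
\end{lemma}
\begin{proof}
Obtain $R_1$ from $R$ by deleting each vertex independently with probability $d^{-4}$. Given $R_1$, the vertices outside it belong to $R$ independently, each with probability at least $pd^{-4}\ge d^{-5}$. The set $R_1$ is itself a site percolation, with $\epsilon-o(1)$ in place of $\epsilon$. As Lemma \ref{key} involves no asymptotics, \eqref{tail} holds for $R_1$ too. Consequently, \textbf{whp}:
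\begin{enumerate}
\item[(i)] every component of $Q^d[R_1]$ is big or has at most $d^2$ vertices;
\item[(ii)] every vertex of $Q^d$ is within distance $3$ of a big component of $Q^d[R_1]$.
\end{enumerate}
Indeed, (i) follows as in Section \ref{proof}. For (ii), let $S$ be a ball of radius $3$, so that $d^3/6\le|S|\le d^3$. If $S$ meets no big component, then the components meeting it have at most $d^{44}$ vertices in total. By \eqref{tail}, this has probability at most $(d^{44}+1)e^{-\Omega(d^2)}=o(1/n)$.

First we show that \textbf{whp} every big component $K$ of $Q^d[R]$ contains a big component of $Q^d[R_1]$. If (i) holds and $K$ contains none, then $K\cap R_1$ consists of components of order at most $d^2$, each adjacent to a deleted vertex of $K$. Thus $|K|\le(d^3+1)|K\setminus R_1|$, and at least $j=\lceil|K|/(2d^3)\rceil$ vertices of $K$ were deleted. Given $R$, so many deletions occur with probability at most $\binom{|K|}{j}d^{-4j}\le(2e/d)^j=o(1/n)$. There are at most $n$ choices of $K$.

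It remains to show that \textbf{whp} the big components of $Q^d[R_1]$ lie in a single component of $Q^d[R]$. Condition on a set $R_1$ satisfying (ii). If they do not, they can be split into two families whose unions $A$ and $B$ are joined by no path in $Q^d[R]$. Say that the first family has $\ell\ge1$ members and the second has at least $\ell$. For each $\ell$ there are at most $n^\ell$ candidate splits. Fix one.

Let $U$ be the set of vertices outside $B$ that are within distance $3$ of $A$. By (ii), every vertex outside $U$ is within distance $3$ of $B$. Let $W$ be the smaller of $U$ and its complement. It contains $A$ or $B$, so by Claim \ref{harper} at least $|W|(d-\log_2|W|)\ge|W|\ge\ell d^{41}$ edges leave $U$. Hence at least $\ell d^{40}$ vertices $x\in U$ have a neighbour outside $U$. For each such $x$, the ball of radius $4$ around $x$ contains a path from $A$ to $B$ with at most six inner vertices.

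A ball of radius $8$ has at most $d^8$ vertices, so we can greedily choose $\ell d^{32}$ of these vertices $x$ whose balls of radius $4$ are disjoint. The corresponding paths lie in $R$ independently, each with probability at least $d^{-30}$. The probability that none does is at most $e^{-\ell d^2}$. Finally, $\sum_{\ell\ge1}n^\ell e^{-\ell d^2}=o(1)$.
\end{proof}

\end{document}
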